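# Rigidity of discrete conformal maps from the hinge theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko, Pinkall and Springborn proved that a Euclidean or hyperbolic triangulation is determined by its discrete conformal class and its angle sums (up to scale in the Euclidean case), and that it can be found by minimizing a convex function. We give a short, self-contained proof with the same boundary conditions and the same function. It rests on one non-strict inequality for a single triangle, which follows from the sine law and Euclid's hinge theorem. It uses no second derivatives, no strict convexity, no degenerate triangles and no three-dimensional geometry.

## 1. The theorem

Let $\mathsf T$ be a finite connected triangulated surface, possibly with boundary, with vertex set $V$ and face set $F$. Fix positive numbers $s_{ij}$ on the edges. They need not satisfy the triangle inequalities. For $u\in\mathbb R^V$ put
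$$s_{ij}(u)=e^{(u_i+u_j)/2}s_{ij},$$
and define edge lengths by
$$\ell_{ij}(u)=s_{ij}(u)\quad\text{(Euclidean case)},\qquad \sinh\tfrac12\ell_{ij}(u)=s_{ij}(u)\quad\text{(hyperbolic case)}.$$
Call $u$ *admissible* if $\ell(u)$ satisfies the strict triangle inequalities on every face. Each face is then a Euclidean or hyperbolic triangle, and the metrics so obtained form a *discrete conformal class*.

**The mapping problem.** Let $V=V_0\sqcup V_1$. Prescribe $u_v$ for $v\in V_0$, and let $U\subseteq\mathbb R^V$ be the affine space of all $u$ with these values. Prescribe numbers $\Theta_v$ for $v\in V_1$. A *solution* is an admissible $u\in U$ whose angle sum at each $v\in V_1$ is $\Theta_v$. For notation, choose $\Theta_v$ arbitrarily on $V_0$.

**Theorem** ([BPS, Theorems 3.1.4 and 6.1.6]). *Suppose the mapping problem has a solution.*

1. *The solution is unique, except in the Euclidean case with $V_0=\emptyset$. In that case it is unique up to adding a constant to $u$, that is, up to scale.*
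2. *The solutions are exactly the minimizers on $U$ of the convex function $E:\mathbb R^V\to\mathbb R$ defined in (3) below.*

The proof is in Sections 2 and 3. Section 4 shows that $E$ is the explicit function of [BPS], and Section 5 records the link with ideal polyhedra.

### Previous proofs

Luo [L1] proved local rigidity in the Euclidean case and conjectured global rigidity. The obstacle is that the admissible set is not convex.

Bobenko, Pinkall and Springborn [BPS] start from the explicit energy of [SSP]. They compute its gradient and Hessian, show that the Hessian is semidefinite, and find its kernel. They then extend the energy across degenerate triangles to a convex $C^1$ function. Their hyperbolic case uses Schläfli's formula and Leibon's theorem [Le] that the volume of an ideal prism is strictly concave. Their second variational principle offers another route in the Euclidean case, through a cycle-space argument and Rivin's theorem [R] that the volume of an ideal tetrahedron is strictly concave.

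Xu and Zheng [XZ] gave an elementary proof that avoids three-dimensional geometry. They describe the admissible set of a triangle, compute the Jacobian of the angles, and find its signature by continuity of eigenvalues. They then apply Luo's extension theorem [L2] for locally convex functions.

The Legendre duality between energy and volume is mentioned in [BPS] and proved by Luo and Yang [LY, Proposition 2.6]. Their proof uses Rivin's strict concavity, a separate treatment of degenerate triangles, and the $C^1$ extension. The inequality in Lemma 1 below appears there and in [KSS], in both places as a consequence of Rivin's theorem.

### What is new

The theorem, the function $E$ and the duality are known. To my knowledge, the following two steps are new.

* Lemma 1 is proved by moving a triangle twice. Each move leaves a single term whose sign is evident. This replaces the Hessian computations.
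* That non-strict inequality, for nondegenerate triangles only, is shown to imply the whole theorem. Uniqueness comes from a first-order condition at the angles of one solution, as in the standard argument for uniqueness of Lagrange multipliers. This removes strict convexity, the study of the admissible set, and the extension step. The angles are never differentiated with respect to the lengths.

## 2. The Euclidean case

In a triangle, side $i$ is opposite corner $i$, and $\{i,j,k\}=\{1,2,3\}$. Let
$$\Delta=\{\theta\in\mathbb R_{>0}^3:\theta_1+\theta_2+\theta_3=\pi\},\qquad \Lambda(x)=-\int_0^x\log(2\sin\tau)\,d\tau .$$
Milnor's Lobachevsky function $\Lambda$ is continuous on $[0,\pi]$ and smooth on $(0,\pi)$. For $s\in\mathbb R^3_{>0}$ and $\theta\in\Delta$ put
$$\Phi(s,\theta)=\sum_{i=1}^3\bigl(\theta_i\log s_i+\Lambda(\theta_i)\bigr).$$

**Lemma 1.** *If a Euclidean triangle has sides $s$ and angles $\alpha$, then $\Phi(s,\theta)\le\Phi(s,\alpha)$ for all $\theta\in\Delta$.*

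*Proof.* We deform the given triangle $P_1P_2P_3$ into one with angles $\theta$. Let $m_i$, $\varphi_i$ and $R$ be the sides, angles and circumradius of the moving triangle. The argument $s$ of $\Phi$ stays fixed. Since $2\sin\varphi_i=m_i/R$ and $\sum\dot\varphi_i=0$, the rate of change of $\Phi(s,\varphi)$ is
$$\sum_i\dot\varphi_i\log\frac{s_i}{2\sin\varphi_i}=\sum_i\dot\varphi_i\log\frac{s_i}{m_i}.\tag{1}$$

*Hinge.* Keep $m_2=s_2$ and $m_3=s_3$, and open or close the angle at $P_1$ until $\varphi_1=\theta_1$. Only the term $\dot\varphi_1\log(s_1/m_1)$ of (1) survives. It is $\le0$, because $m_1$ starts at $s_1$ and moves in the same direction as $\varphi_1$ (Euclid I.24).

*Slide.* Now fix $P_1$ and $P_2$, and slide $P_3$ along the ray $P_1P_3$. As $m_2=|P_1P_3|$ increases from $0$ to $\infty$, the angle $\varphi_2$ increases from $0$ to $\pi-\theta_1$. So we can slide in one direction until $\varphi_2=\theta_2$. Here $\dot\varphi_1=0$ and $m_3=s_3$, so only the term $\dot\varphi_2\log(s_2/m_2)$ survives. It is $\le0$, because $m_2$ starts at $s_2$ and moves in the same direction as $\varphi_2$.

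We have reached $\varphi=\theta$, and $\Phi(s,\varphi)$ never increased. ∎

**The convex function.** An element $\theta\in\Delta^F$ assigns a triple of angles $\theta^t$ to each face $t$, with no compatibility between faces. Let $A_v(\theta)$ be the sum of the angles assigned to the corners at $v$, and let $s^t$ be the triple of values of $s$ on the sides of $t$. Define
$$L(u,\theta)=2\sum_{t\in F}\Phi(s^t,\theta^t)+\sum_{v\in V}\bigl(\Theta_v-A_v(\theta)\bigr)u_v,\tag{2}$$
$$E(u)=\sup_{\theta\in\Delta^F}L(u,\theta).\tag{3}$$
Since $L$ is bounded in $\theta$ and affine in $u$, the function $E$ is finite and convex on all of $\mathbb R^V$.

On one face, $s_i(u)=e^{(u_j+u_k)/2}s_i$ and $\theta_j+\theta_k=\pi-\theta_i$. Hence
$$2\Phi(s(u),\theta)=2\Phi(s,\theta)+\sum_i(\pi-\theta_i)u_i.\tag{4}$$
Summing over the faces shows that $L(u,\theta)-2\sum_t\Phi(s^t(u),\theta^t)$ does not depend on $\theta$. So Lemma 1 gives
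$$E(u)=L(u,\alpha)\quad\text{whenever $u$ is admissible with angles $\alpha$.}\tag{5}$$

**Proof of the theorem.** Let $u^*$ be a solution, with angles $\alpha\in\Delta^F$. The function $L(\cdot,\alpha)$ is constant on $U$, because in (2) the coefficient of $u_v$ vanishes for $v\in V_1$ and $u_v$ is fixed for $v\in V_0$. By (5), every $u\in U$ therefore satisfies
$$E(u)\ \ge\ L(u,\alpha)\ =\ L(u^*,\alpha)\ =\ E(u^*).\tag{6}$$
So every solution is a minimizer.

Conversely, let $u\in U$ be any minimizer, admissible or not, and put $w=u-u^*$. Equality holds in (6), so $\alpha$ maximizes both $L(u,\cdot)$ and $L(u^*,\cdot)$. These are smooth functions on $\Delta^F$, which is open in its affine hull. Thus $\alpha$ is a critical point of both, and hence of their difference
$$\theta\longmapsto\sum_v\bigl(\Theta_v-A_v(\theta)\bigr)w_v.$$
Varying the angles in any one face gives
$$\xi_1w_1+\xi_2w_2+\xi_3w_3=0\quad\text{for every vector $\xi$ tangent to $\Delta$.}\tag{7}$$
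Taking $\xi=(1,-1,0)$ and $\xi=(0,1,-1)$ shows that $w$ is constant on each face. As $\mathsf T$ is connected, $w$ is constant.

If $V_0\ne\emptyset$, then $w=0$. If $V_0=\emptyset$, then $\ell(u)$ is a rescaling of $\ell(u^*)$, so $u$ is also a solution. This proves both assertions. ∎

## 3. The hyperbolic case

Only $\Delta$ and $\Phi$ change. Let
$$\Delta_h=\{\theta\in\mathbb R^3_{>0}:\theta_1+\theta_2+\theta_3<\pi\},\qquad \sigma=\tfrac12(\pi-\theta_1-\theta_2-\theta_3),\qquad \beta_i=\theta_i+\sigma .$$
The $\beta_i$ are affine coordinates on $\Delta_h$, with
$$\theta_i=\pi-\beta_j-\beta_k,\qquad \sigma=\beta_1+\beta_2+\beta_3-\pi.\tag{8}$$
Put
$$\Phi_h(s,\theta)=\sum_i\beta_i\log s_i+\tfrac12W(\theta),\qquad W(\theta)=\Lambda(\sigma)+\sum_i\bigl(\Lambda(\theta_i)+\Lambda(\beta_i)\bigr).$$
The expression $W$ is Leibon's prism volume [Le], though we do not use that interpretation. Splitting such a sum into triples, as we do next, is a known device; see [S] and [KSS].

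**Lemma 2.** *If a hyperbolic triangle has sides $\ell$ and angles $\alpha$, and $s_i=\sinh\frac12\ell_i$, then $\Phi_h(s,\theta)\le\Phi_h(s,\alpha)$ for all $\theta\in\Delta_h$.*

*Proof.* Let $M(\gamma)=\sum_i\Lambda(\gamma_i)$ for $\gamma\in\Delta$. Lemma 1, applied to the triangle with sides $2\sin\gamma_i$, says that $M$ lies below its tangent plane at $\gamma$. So $M$ is concave. Since $\Lambda(\pi-x)=-\Lambda(x)$,
$$W(\theta)=M(\theta_1,\beta_2,\beta_3)+M(\beta_1,\theta_2,\beta_3)+M(\theta_3,\sigma,\pi-\beta_3).$$
The three triples lie in $\Delta$ and depend affinely on $\theta$. Hence $\Phi_h(s,\cdot)$ is concave, and it suffices to show that $\alpha$ is a critical point. By (8),
$$2\,\frac{\partial\Phi_h}{\partial\beta_i}=\log\frac{s_i^2\sin\theta_j\sin\theta_k}{\sin\beta_i\sin\sigma}.$$
This vanishes at $\theta=\alpha$, where the hyperbolic cosine law for angles gives
$$s_i^2=\frac{\cosh\ell_i-1}{2}=\frac{\cos\theta_i+\cos(\theta_j+\theta_k)}{2\sin\theta_j\sin\theta_k}=\frac{\sin\beta_i\sin\sigma}{\sin\theta_j\sin\theta_k}.\qquad∎$$

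**Proof of the theorem.** Define $L$ and $E$ by (2) and (3), using $\Phi_h$ and $\Delta_h$. Identity (4) still holds, because $\beta_j+\beta_k=\pi-\theta_i$. Lemma 2 gives (5), and (6) and (7) follow word for word. Now $\Delta_h$ is open in $\mathbb R^3$, so (7) holds for every $\xi\in\mathbb R^3$. Therefore $w=0$. ∎

This completes the proof in both geometries.

## 4. The closed form of $E$

Formula (5) evaluates $E$ on the admissible set. For computation one wants its value and gradient everywhere.

If a face has $\ell_i\ge\ell_j+\ell_k$, define its angles to be $\alpha_i=\pi$ and $\alpha_j=\alpha_k=0$. This defines $\alpha(u)$ for all $u$. It is continuous, since each angle is the arccosine of the usual cosine-law expression truncated to $[-1,1]$. We extend $\Phi$, $\Phi_h$ and $L$ by continuity to the closures of the angle domains.

**Proposition.** *In both geometries $E$ is $C^1$, and for all $u\in\mathbb R^V$,*
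$$E(u)=L(u,\alpha(u)),\qquad \frac{\partial E}{\partial u_v}=\Theta_v-A_v(\alpha(u)).$$

*Proof.* By continuity, Lemmas 1 and 2 hold when $\ell_1=\ell_2+\ell_3$ and $\alpha=(\pi,0,0)$. They persist as $\ell_1$ increases further, because the coefficient of $\log s_1$ is at most $\pi$ on the left and equals $\pi$ on the right. This gives the first formula.

Put $g(u)=\Theta-A(\alpha(u))$. The inequalities $E(u+w)\ge L(u+w,\alpha(u))$ and $E(u)\ge L(u,\alpha(u+w))$ now read
$$g(u)\cdot w\ \le\ E(u+w)-E(u)\ \le\ g(u+w)\cdot w.$$
Since $g$ is continuous, $E$ is $C^1$ with gradient $g$. ∎

With $\lambda=2\log s$, the expression $L(u,\alpha(u))$ is the extended function $E^h_{\mathsf T,\Theta,\lambda}$ of [BPS] in the hyperbolic case. In the Euclidean case it is their extended $E_{\mathsf T,\Theta,\lambda}$ plus the constant $\pi\sum_t\log(s^t_1s^t_2s^t_3)$.

Minimizing $E$ on $U$ also decides solvability. An admissible minimizer is a solution, by the gradient formula. If there is no minimizer, or some minimizer is not admissible, then by the theorem there is no solution.

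## 5. The link with ideal polyhedra

For completeness we derive the remaining theorems of [BPS]. These arguments are condensed from that paper, and no novelty is claimed for them. As there, triangulations are simplicial.

**Conformal equivalence is hyperbolic isometry** [BPS, Theorems 2.6.2 and 5.1.2]. Regard each Euclidean face as an ideal triangle in the Klein model bounded by its circumcircle. Let $\ell,\ell'$ be two Euclidean metrics on $\mathsf T$. The hyperbolic isometry between corresponding faces is the projective map that matches their vertices and circumcircles. *These maps agree along all edges if and only if $\ell'_{ij}=e^{(u_i+u_j)/2}\ell_{ij}$ for some $u\in\mathbb R^V$.*

Indeed, on a single face $t$ these three equations have a unique solution $u^t$. In homogeneous barycentric coordinates the circumcircle is $\sum_{i<j}\ell_{ij}^2x_ix_j=0$, so the projective map is $x_i\mapsto e^{-u_i^t}x_i$. The maps of two adjacent faces thus agree on their common edge $ij$ exactly when the differences $u^t_i-u^t_j$ agree. The sums $u^t_i+u^t_j=2\log(\ell'_{ij}/\ell_{ij})$ always agree, so this means that $u^t_i$ and $u^t_j$ agree. Vertex links are connected, and the claim follows.

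**Uniqueness of ideal polyhedra** [BPS, Theorems 5.4.2 and 5.4.5]. *Up to isometry, an ideally triangulated cusped hyperbolic sphere has at most one realization as an ideal polyhedron with these faces that is star-shaped with respect to a given vertex $p$.*

Choose horocycles at the cusps, and let $\lambda_{ij}$ be the signed distances between them along the edges. In a realization they lie on horospheres. Use the upper half-space model with $p=\infty$ and its horosphere at height $1$. Let the other vertices be $z_i\in\mathbb C$, with horospheres of diameter $e^{u_i}$. The standard distance formulas for horospheres give
$$|z_i-z_j|=e^{(u_i+u_j)/2}e^{\lambda_{ij}/2},\qquad u_i=-\lambda_{ip}\ \text{ for each neighbour $i$ of $p$.}$$
By star-shapedness, the faces not containing $p$ project to a planar triangulated disk, with angle sum $2\pi$ at each interior vertex. So $u$ solves a Euclidean mapping problem in which $V_0$ is the set of neighbours of $p$. The theorem determines $u$, and hence the points $z_i$ up to congruence.

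The same holds for a cusped torus whose universal cover is realized equivariantly under parabolic isometries and is star-shaped with respect to their fixed point. With that point at $\infty$ the isometries are translations, so $u$ descends to the torus and solves the problem with $V_0=\emptyset$ and $\Theta\equiv2\pi$. The points $z_i$ are then determined up to a similarity, which extends to a hyperbolic isometry.
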